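\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Wedge formulas for ordered posets]{An elementary proof of the wedge formulas for ordered decompositions and injective words}
\author{Claude}
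\date{Autonomous unpublished manuscript}

\begin{abstract}
Piterman and Welker described the homotopy types of the posets of ordered decompositions, of ordered partial decompositions and of injective words on a simplicial complex as wedges built from the unordered posets. They deduced that Cohen-Macaulayness passes to the ordered versions. We give a short self-contained proof of their theorem, without homotopy colimits, poset fiber theorems or shellings.

We map the wedge directly to the ordered poset and test the map on pieces where, up to cones, it is the identity. For injective words the map is concatenation. The theorem of Farmer and Bj\"orner--Wachs, an input of the earlier proofs, then becomes an immediate corollary. We also show that Cohen-Macaulayness passes back from ordered to unordered decompositions, both full and partial.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

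Many posets and simplicial complexes attached to an algebraic object come in two versions. The elements of one are sets, and the elements of the other are the same sets equipped with a linear order. A vector space $V$, for instance, has a poset of direct sum decompositions $\{V_1,\ldots,V_r\}$ and a poset of ordered decompositions $(V_1,\ldots,V_r)$. It also has a complex of linearly independent sets and a complex of linearly independent sequences. Connectivity is often proved for one version and needed for the other, so one would like to know exactly how the two homotopy types are related.

Piterman and Welker \cite{PW} answered this question for decompositions of an object in a monoidal category. The key result of their paper, \cite[Theorem 5.9]{PW}, says that an ordered poset is homotopy equivalent to the wedge of the unordered poset with iterated suspensions of its intervals, and that Cohen-Macaulayness is transferred accordingly. It covers full decompositions, partial decompositions and arbitrary finite-dimensional simplicial complexes. Our aim is to give a simpler proof of all parts of this result, which appears below as Theorem~\ref{thm:main}.

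The proof in \cite{PW} studies the map that forgets the order. It determines the homotopy types of the fibers and then applies a wedge lemma for homotopy colimits \cite{WZZ}. For a simplicial complex $K$, the fibers are the posets of all injective words on a finite alphabet, and their homotopy type is taken from the shelling of Bj\"orner and Wachs \cite{BW}. Two further fiber theorems, from \cite{Qui} and \cite{BWW}, are used for Cohen-Macaulayness. For finite connected $K$, the formula had been obtained by Chach\'olski, Levi and Meshulam \cite[Theorem 1.8]{CLM}, again from \cite{BW} and \cite{BWW}. That the injective words on a finite Cohen-Macaulay complex form a Cohen-Macaulay poset goes back to Jonsson and Welker \cite{JW}; see also \cite[Proposition 2.14]{RWW}. Decomposition posets for spherical buildings are studied in \cite{PSW}.

We work in the opposite direction and construct a map out of the wedge. For injective words this takes one line: a word and a simplex of a link are sent to the word followed by the vertices of the simplex in increasing order. If $K$ is a simplex, then one wedge summand is mapped identically onto the target and the others are cones. So the map is a homotopy equivalence in this case, and by gluing it is one for every $K$. Nothing about the fibers has been used. Applied to the boundary of a simplex, the same map shows that the fibers are wedges of spheres. Thus the theorem of Farmer \cite{Far} and Bj\"orner--Wachs follows from the wedge formula, and we need neither the shelling nor the later proofs in \cite{Ker,RW,Gan}.

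For decompositions, the map comes from the fact that a sphere minus a facet is contractible. In both settings the argument applies to intervals as well, so Cohen-Macaulayness can be read off from the formulas. Table~\ref{tab:tools} compares the two proofs. Apart from first facts on CW complexes, the only result we import is the textbook gluing lemma.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{PW} & Here\\
\hline
Wedge formulas & homotopy colimits & a direct map\\
All injective words & shellability & Corollary~\ref{coro:farmer}\\
Cohen-Macaulayness & two fiber theorems & formulas for intervals\\
\hline
\end{tabular}
\medskip
\caption{Ingredients of the two proofs}
\label{tab:tools}
\end{table}

Several ideas below are borrowed. The shape of the wedge is that of \cite{BWW}, and comparing a space piece by piece with a combinatorial model is the strategy of Ziegler and \v{Z}ivaljevi\'c \cite{ZZ}. Lemma~\ref{lm:glue} is a standard consequence of the gluing lemma; compare \cite[Theorem 6.2.2]{dS}. The extension step in Proposition~\ref{prop:decomp} is the carrier argument of \cite{Wal}. The map $r_\sigma$ and the case $w=(1)$ of Lemma~\ref{lm:fibers} come from \cite[Lemma 4.9]{PW}. Coning off words by adding a letter at one end is also a familiar device (see e.g.\ \cite{Gan}). As far as we know, what is new is the concatenation equivalence with the resulting proof of the Farmer--Bj\"orner--Wachs theorem, and the splitting of intervals in Lemma~\ref{lm:intervals}.

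\medskip

Section~\ref{sec:decomp} recalls decompositions and isolates the one property of them that we need. Section~\ref{sec:ordered} introduces the ordered posets. In Section~\ref{sec:homotopy} we construct the homotopy equivalences and prove the theorem. Section~\ref{sec:applications} contains two further applications.

\section{Posets of decompositions}
\label{sec:decomp}

Our posets may be infinite, but they have finite height. We write $\PP^\circ$ for a poset $\PP$ without its maximum, and $\PP^*$ for $\PP$ without its maximum and minimum. Let $\Sub$ be a poset with minimum $0$ and maximum $1\neq 0$, and let $h(x)$ be the height of $x\in\Sub$. The join of a subset $\sigma\subseteq\Sub$, if it exists, is denoted by $\Phi(\sigma)$.

\begin{definition}[{\cite[Definition 2.1]{PW}}]
A finite set $\sigma\subseteq\Sub$ is a \emph{decomposition} if $\Phi$ embeds the Boolean lattice of subsets of $\sigma$ into $\Sub$, preserving meets and joins, $\Phi(\sigma)=1$, and $h(\Phi(\tau))=\sum_{x\in\tau}h(x)$ for all $\tau\subseteq\sigma$.
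\end{definition}

A \emph{merger} of a subset $\sigma$ of a decomposition is obtained by partitioning $\sigma$ and replacing each part with its join. From now on, $\D$ is any non-empty set of decompositions that is closed under mergers, and $\PD$ is the set of all subsets of members of $\D$. Both are ordered by refinement: $\sigma\leq\tau$ if every $x\in\sigma$ lies below some $y\in\tau$. Then $\PD$ is also closed under mergers, it has minimum $\emptyset$ and maximum $\{1\}$, and $\D=\{\sigma\in\PD:\Phi(\sigma)=1\}$ is an upper order ideal of $\PD$.

\begin{example}
\label{ex:monoidal}
In \cite{PW}, $X$ is an object of a symmetric monoidal category whose unit is initial, and $\Sub=\Sub(X,\sqcup)$ is its poset of $\sqcup$-complemented subobjects, assumed to have finite height. A decomposition $\{x_1,\ldots,x_r\}$ belongs to $\D(X,\sqcup)$ if the $x_i$ have representatives $X_i$ such that each join $\bigvee_{i\in I}x_i$ is represented by $\bigsqcup_{i\in I}X_i$, compatibly with the canonical maps between these products. A merger inherits this property: represent the join of a part $B$ by $\bigsqcup_{i\in B}X_i$, and use only those $I$ that are unions of parts. So we may take $\D=\D(X,\sqcup)$, and then $\PD=\PD(X,\sqcup)$.
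\end{example}

Let $\sigma\leq\tau$ in $\PD$. The elements of $\sigma$ are non-zero and distinct elements of $\tau$ have meet $0$, so each $x\in\sigma$ lies below exactly one $y\in\tau$. Put
\[ y|_\sigma=\Phi(\{x\in\sigma : x\leq y\})\leq y .\]
The non-zero elements $y|_\sigma$ form a merger of $\sigma$.

\begin{lemma}
\label{lm:merger}
For $\sigma\leq\tau$ in $\PD$, the following are equivalent:
\begin{enumerate}
\item $\Phi(\sigma)=\Phi(\tau)$;
\item $y|_\sigma=y$ for all $y\in\tau$;
\item $\tau$ is a merger of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h(\Phi(\sigma))=\sum_{y\in\tau}h(y|_\sigma)\leq\sum_{y\in\tau}h(y)=h(\Phi(\tau))$. Since $h$ is strictly increasing, item 1 implies item 2. The implications from 2 to 3 and from 3 to 1 are clear.
\end{proof}

We write $\sigma\preceq\tau$ when these conditions hold. If $\sigma\preceq\rho$, then $\Phi$ is constant on $[\sigma,\rho]$, so every step up in this interval is a merger. In particular,
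\begin{equation}
\label{eq:length}
\text{if $\sigma\preceq\rho$, then chains in $[\sigma,\rho]$ have length at most $|\sigma|-|\rho|$.}
\end{equation}
As $|\sigma|\leq h(1)$ for all $\sigma$, it follows that $\PD$ has finite height.

\section{Ordered posets derived from decompositions and complexes}
\label{sec:ordered}

We identify a poset with the realization of its order complex. Recall that two order-preserving maps $f\leq g$ are homotopic.

\subsection{Ordered decompositions}

\begin{definition}[{\cite[Definition 4.5]{PW}}]
For $\PP\subseteq\PD$, the poset $\Ord\PP$ consists of the tuples $u=(x_1,\ldots,x_r)$ of distinct elements whose underlying set $F(u)$ lies in $\PP$. We call $u$ an \emph{ordering} of $F(u)$. We set $(x_1,\ldots,x_r)\leq(y_1,\ldots,y_s)$ if there are $k_1\leq\cdots\leq k_r$ with $x_i\leq y_{k_i}$ for all $i$.
\end{definition}

The map $F$ is strictly increasing. If $\sigma\leq F(u)$, then $\sigma$ has an ordering below $u$: list first the elements under the first entry of $u$, then those under the second, and so on. For such $u=(y_1,\ldots,y_s)$, let $r_\sigma(u)$ be the tuple $(y_1|_\sigma,\ldots,y_s|_\sigma)$ with its zeros deleted. Then $r_\sigma$ is an order-preserving idempotent self-map of $\{u: F(u)\geq\sigma\}$. We have $r_\sigma(u)\leq u$, with equality exactly when $\sigma\preceq F(u)$.

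\begin{lemma}
\label{lm:fibers}
Let $w\in\Ord\PD$ and $\sigma<\rho=F(w)$. Put
\[A_\sigma=\{u\in\Ord\PD: u<w,\ F(u)\geq\sigma\}.\]
\begin{enumerate}
\item If $\sigma\not\preceq\rho$, then $A_\sigma$ is contractible.
\item If $\sigma\preceq\rho$, then $A_\sigma^{\op}$ is the poset of non-empty faces of a simplicial sphere of dimension $|\sigma|-|\rho|-1$. Its facets are the orderings of $\sigma$ below $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In item 1 we have $r_\sigma(w)<w$, so $u\geq r_\sigma(u)\leq r_\sigma(w)$ contracts $A_\sigma$.

In item 2, $w$ and all elements of $A_\sigma$ are ordered mergers of $\sigma$, that is, ordered set partitions $(B_1,\ldots,B_k)$ of $\sigma$. Encode such a partition by the chain of the subsets $B_1\cup\cdots\cup B_i$ with $0<i<k$. Then $A_\sigma^{\op}$ consists of the chains of proper non-empty subsets of $\sigma$ that strictly contain the chain of $w$. Such a chain is specified by a chain of proper non-empty subsets of each part $B$ of $w$. So we obtain the join, over these parts, of the barycentrically subdivided spheres $\partial B\cong S^{|B|-2}$.
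\end{proof}

\subsection{Injective words}

Let $K$ be a finite-dimensional simplicial complex. We write $\sigma\in K$ for its non-empty simplices, and also regard each of them as a subcomplex. A word is \emph{injective} if its letters are distinct.

\begin{definition}
Let $z$ be an injective word none of whose letters is a vertex of $K$. The poset $\Ord_zK$ consists of the injective words $u$ obtained from $z$ by inserting the vertices of a simplex $F(u)\in K$, in any positions and in any order. It is ordered by the subword relation. If $z$ is empty, this is the \emph{complex of injective words} $\Ord K$.
\end{definition}

We regard $\Ord_zK$ as a regular cell complex. The cell $u$ is a copy of the simplex $F(u)$, and its faces are obtained by deleting inserted letters. The word $z$ plays no active role in the proofs. It is there so that upper intervals are covered, since for an ordering $z$ of $\sigma\in K$ we have
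\begin{equation}
\label{eq:upper}
(\Ord K)_{>z}=\Ord_z\Lk_K(\sigma).
\end{equation}

\section{Homotopy equivalences}
\label{sec:homotopy}

\subsection{General tools}

A space is $(-1)$-connected if it is non-empty, and every space is $(-2)$-connected. We set $S^{-1}=\emptyset$ and $Z*\emptyset=Z$. As in \cite{PW}, in a wedge $\Q\vee\bigvee_\sigma Z_\sigma$ the summand $Z_\sigma$ is attached at the point $\sigma$ of $\Q$. Up to homotopy, only the component of this point matters. We will use that wedges and homotopy retracts of $k$-connected complexes are $k$-connected, and that the $m$-fold suspension $S^{m-1}*Z$ of a $k$-connected complex $Z$ is $(k+m)$-connected.

A bounded poset $\PP$ is \emph{(homotopically) Cohen-Macaulay} if there is a strictly increasing function $\rk:\PP\to\ZZ$ such that
\begin{equation}
\label{eq:CM}
\text{each open interval $(x,y)$ is $(\rk y-\rk x-3)$-connected.}
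\end{equation}
This is the usual notion. Indeed, \eqref{eq:CM} forces $\rk y-\rk x=1$ when $y$ covers $x$, so $\PP$ is graded and $(x,y)$ has dimension $\rk y-\rk x-2$. Adjoining a new minimum or maximum does not affect the property, and an arbitrary poset is Cohen-Macaulay if it becomes so after adjoining both. For Cohen-Macaulayness over a ring $R$, read ``$k$-connected'' as ``$\widetilde H_i(-;R)=0$ for $i\leq k$''. The facts in the previous paragraph hold in this reading too, so we treat both notions at once.

The \emph{gluing lemma} \cite[7.5.7]{Bro} concerns CW pairs $(A,B)$ and $(A',B')$ with attaching maps $B\to C$ and $B'\to C'$. It states that homotopy equivalences $A\to A'$, $B\to B'$ and $C\to C'$ which commute with the inclusions and the attaching maps induce a homotopy equivalence $C\cup_BA\to C'\cup_{B'}A'$.

We say that a CW complex $Z$ is \emph{labeled} by a poset $\Q$ if each cell carries an element of $\Q$ and, for every $q\in\Q$, the cells with label $\geq q$ form a subcomplex $Z_q$.

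\begin{lemma}
\label{lm:glue}
Let $W$ and $Z$ be labeled by a poset $\Q$ of finite height. If a map $g:W\to Z$ restricts to a homotopy equivalence $W_q\to Z_q$ for every $q\in\Q$, then $g$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
For an upper order ideal $U\subseteq\Q$, put $Z_U=\bigcup_{q\in U}Z_q$. We show that $W_U\to Z_U$ is a homotopy equivalence by induction on the height of $U$, starting from $U=\emptyset$. Let $M$ be the set of minimal elements of $U$. Then $Z_U$ is obtained by attaching $\coprod_{q\in M}Z_q$ to $Z_{U\setminus M}$ along $\coprod_{q\in M}Z_{\Q_{>q}}$, and likewise for $W_U$. Since $U\setminus M$ and the $\Q_{>q}$ have smaller height than $U$, the gluing lemma applies.
\end{proof}

\subsection{Homotopy formulas for injective words}

Fix a linear order on the vertices of $K$, and let $\vec\alpha$ be the increasing word on a simplex $\alpha$. Put
\[ W(K)=K\vee\bigvee_{\sigma\in K}\Ord_z\sigma*\Lk_K(\sigma).\]
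Here, if $v$ is the least vertex of $\sigma$, the vertex $zv$ of $\Ord_z\sigma$ is identified with the vertex $v$ of $K$. We define $g:W(K)\to\Ord_zK$ by concatenation:
\[ g(\alpha)=z\vec\alpha\ \text{ on } K,\qquad g(u*\alpha)=u\vec\alpha\ \text{ on }\Ord_z\sigma*\Lk_K(\sigma).\]
In the join, $\alpha$ may be empty, and the empty face of $\Ord_z\sigma$ is $u=z$. These rules commute with deleting vertices and agree at the wedge points. So they define a continuous map that is linear on each cell. For a subcomplex $L\subseteq K$ we have $W(L)\subseteq W(K)$, and $g$ restricts to the corresponding map for $L$.

\begin{proposition}
\label{prop:words}
The map $g:W(K)\to\Ord_zK$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
First let $K$ be a simplex $\tau$. The links of its proper faces are non-empty simplices, so all summands of $W(\tau)$ are cones, except the one indexed by $\sigma=\tau$. Hence
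\begin{equation}
\label{eq:simplex}
W(\tau)=C\vee\Ord_z\tau\quad\text{with $C$ contractible.}
\end{equation}
As $g$ is the identity on $\Ord_z\tau$, it is a homotopy equivalence.

In general, we label cells by the simplices of $K$, ordered by reverse inclusion. A cell $u$ of $\Ord_zK$ gets the label $F(u)$. In $W(K)$, a simplex $\alpha$ of the first summand gets the label $\alpha$, and any other cell $u*\alpha$ of the summand indexed by $\sigma$ gets the label $\sigma\cup\alpha$. The cells with label contained in $\tau$ form $\Ord_z\tau$ and $W(\tau)$, respectively. Now apply Lemma~\ref{lm:glue}.
\end{proof}

For empty $z$, the next statement is the theorem of Farmer \cite{Far} and Bj\"orner--Wachs \cite{BW}. Let $D(n)=\sum_{i=0}^n(-1)^i\,n!/i!$ be the number of derangements of $n$ letters.

\begin{corollary}
\label{coro:farmer}
If $\tau$ is a simplex with $n\geq1$ vertices, then $\Ord_z\tau$ is homotopy equivalent to a wedge of $(n-1)$-spheres. For empty $z$ there are $D(n)$ of them.
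\end{corollary}

\begin{proof}
The complex $\Ord_z\tau$ has dimension $n-1$, and its $(n-2)$-skeleton is $\Ord_z(\partial\tau)$. The composite
\[ W(\partial\tau)\xrightarrow{\ g\ }\Ord_z(\partial\tau)\hookrightarrow\Ord_z\tau\]
factors through the contractible complex $C$ of \eqref{eq:simplex}, and the first arrow is a homotopy equivalence. So the inclusion of the skeleton is null-homotopic. By cellular approximation, $\Ord_z\tau$ is $(n-2)$-connected, and hence a wedge of $(n-1)$-spheres up to homotopy. For empty $z$, its reduced Euler characteristic is $\sum_{k=0}^n(-1)^{k-1}n!/(n-k)!=(-1)^{n-1}D(n)$.
\end{proof}

\begin{example}
Let $\tau=\{1,2,3\}$. The graph $\Ord(\partial\tau)$ is a triangle with doubled edges, and $g$ splits it into four circles. One is formed by the increasing words $12$, $13$, $23$, and it bounds the cell $123$. The others have the form $ab\cup ba$. If $c$ is the third letter, such a circle bounds the cone $abc\cup bac$. Thus $\Ord\tau$ is simply connected, and $\Ord\tau\simeq S^2\vee S^2$.
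\end{example}

\subsection{Homotopy formulas for decompositions}

A single formula covers full decompositions, partial decompositions and their intervals.

\begin{proposition}
\label{prop:decomp}
Let $w\in\Ord\PD$ and $\rho=F(w)$. If $\Q$ is an upper order ideal of $\PD_{<\rho}$, then
\[ \{u<w : F(u)\in\Q\}\ \simeq\ \Q\vee\bigvee_{\sigma\in\Q,\ \sigma\preceq\rho}S^{|\sigma|-|\rho|-1}*\Q_{<\sigma}.\]
\end{proposition}

\begin{proof}
Let $Z$ be the left-hand side, and label a chain with least element $u$ by $F(u)\in\Q$. Then $Z_\tau$ is the poset $A_\tau$ of Lemma~\ref{lm:fibers}. If $\tau\not\preceq\rho$, put $C_\tau=A_\tau$. If $\tau\preceq\rho$, let $C_\tau$ be the sphere $A_\tau$ with one facet, that is, one ordering of $\tau$, removed. In both cases $C_\tau$ is contractible and contains $A_{\tau'}$ for all $\tau'>\tau$ in $\Q$.

We realize the right-hand side as
\[ W=\Q\vee\bigvee_{\sigma\in\Q,\ \sigma\preceq\rho}A_\sigma*\Q_{<\sigma},\]
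where the summands are taken disjoint, and then the vertex $\sigma$ of the first one is identified with a vertex of $C_\sigma\subseteq A_\sigma$. We label the simplices in the sphere $A_\sigma$ by $\sigma$. Every other simplex involves a non-empty chain of $\Q$, and we label it by the least element of that chain.

Define $g:W\to Z$ to be the inclusion on each sphere $A_\sigma$. We extend it over the remaining simplices by induction on dimension, in such a way that those with label $\tau$ go into $C_\tau$. A proper face of such a simplex has a label $\tau'>\tau$, or is a remaining simplex with label $\tau$, or is the wedge point $\tau$. In each case it has already been mapped into $C_\tau$. Since $C_\tau$ is contractible, the extension exists.

Now $g$ maps
\[ W_\tau=\Q_{\geq\tau}\vee\bigvee_{\sigma\in\Q_{\geq\tau},\ \sigma\preceq\rho}A_\sigma*[\tau,\sigma)\]
into $A_\tau$. All summands are cones with apex $\tau$, except for the summand $A_\tau$, which occurs when $\tau\preceq\rho$. If it occurs, $g$ is the identity on it. If not, $W_\tau$ and $A_\tau$ are both contractible. So $W_\tau\to A_\tau$ is always a homotopy equivalence, and Lemma~\ref{lm:glue} concludes the proof.
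\end{proof}

From now on, $\PP$ is one of the bounded posets $\PD$ and $\D\cup\{\emptyset\}$, and intervals are taken in $\PP$ or $\Ord\PP$. For $w\in\Ord\PP$ and $\sigma<\rho=F(w)$ in $\PP$, put
\[ Y=\{u\in\Ord\PP: u<w,\ F(u)>\sigma\}.\]
Proposition~\ref{prop:decomp} with $\Q=(\sigma,\rho)$ gives
\begin{equation}
\label{eq:Y}
Y\simeq(\sigma,\rho)\vee\bigvee_{\tau\in(\sigma,\rho),\ \tau\preceq\rho}S^{|\tau|-|\rho|-1}*(\sigma,\tau).
\end{equation}
The same space also splits into ordered intervals.

\begin{lemma}
\label{lm:intervals}
If $\sigma\not\preceq\rho$, then $Y\simeq\bigvee_z\,(z,w)$, where $z$ runs over the orderings of $\sigma$ below $w$.
\end{lemma}

\begin{proof}
The poset $Y$ is the union of the intervals $(z,w)$. Write $r=r_\sigma$. As $r(z)=z$, we have $z\leq u$ if and only if $z\leq r(u)$. In particular, if $F(r(u))=\sigma$, then $r(u)$ is the only ordering of $\sigma$ below $u$. If this happens for $u=w$, there is just one interval and we are done.

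Otherwise, consider the upper order ideal $U=\{u\in Y:F(r(u))>\sigma\}$. Since $r(w)<w$, the posets $U$ and $U\cap(z,w)$ all contain $r(w)$. They are stable under $r$, so they are contracted by $u\geq r(u)\leq r(w)$. A chain of $Y$ that is not contained in $U$ has its least element outside $U$, and therefore lies in exactly one interval $(z,w)$. Hence
\[ Y\simeq Y/U=\bigvee_z\,(z,w)\big/\big(U\cap(z,w)\big)\simeq\bigvee_z\,(z,w).\qedhere\]
\end{proof}

\subsection{The theorem of Piterman and Welker}

\begin{theorem}[{\cite[Theorem 5.9]{PW}}]
\label{thm:main}
Let $\D$ and $\PD$ be as in Section~\ref{sec:decomp}; for instance, $\D(X,\sqcup)$ and $\PD(X,\sqcup)$ when $\Sub(X,\sqcup)$ has finite height.
\begin{enumerate}
\item We have
\[\Ord\D^\circ\simeq\D^\circ\vee\bigvee_{\sigma\in\D^\circ}S^{|\sigma|-2}*(\D^\circ)_{<\sigma}.\]
If $\D$ is Cohen-Macaulay, then so is $\Ord\D$.
\item We have
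\[\Ord\PD^*\simeq\PD^*\vee\bigvee_{\sigma\in\D^\circ}S^{|\sigma|-2}*(\PD^*)_{<\sigma}.\]
If $\PD$ is Cohen-Macaulay, then so is $\Ord\PD$.
\item For every finite-dimensional simplicial complex $K$, we have
\[\Ord K\simeq K\vee\bigvee_{\sigma\in K}\Big(\bigvee_{D(|\sigma|)}S^{|\sigma|-1}\Big)*\Lk_K(\sigma),\]
and $K$ is Cohen-Macaulay if and only if $\Ord K$ is. This includes the complexes of frames and of partial bases of \cite{PW}.
\end{enumerate}
In all items, Cohen-Macaulayness may be understood homotopically or over a ring.
\end{theorem}

\begin{proof}
The first two formulas are Proposition~\ref{prop:decomp} for $w=(1)$, with $\Q=\D^\circ$ and $\Q=\PD^*$. The third is Proposition~\ref{prop:words} combined with Corollary~\ref{coro:farmer}.

For the rest of items 1 and 2, suppose that $\PP$ satisfies \eqref{eq:CM} with the function $\rk$. We check \eqref{eq:CM} for $\Ord\PP$ with the function $\rk\circ F$. Let $z<w$ be orderings of $\sigma<\rho$, and put $d=\rk\rho-\rk\sigma$. If $\sigma\preceq\rho$, then by Lemma~\ref{lm:fibers} the interval $(z,w)$ is the boundary of the facet $z$ of $A_\sigma$. This is a sphere of dimension $|\sigma|-|\rho|-2$, which is at least $d-2$ by \eqref{eq:length}. So assume that $\sigma\not\preceq\rho$. The summand of \eqref{eq:Y} indexed by $\tau$ is the $(|\tau|-|\rho|)$-fold suspension of a $(\rk\tau-\rk\sigma-3)$-connected complex, and $|\tau|-|\rho|\geq\rk\rho-\rk\tau$ by \eqref{eq:length}. Hence all summands, and thus $Y$, are $(d-3)$-connected. By Lemma~\ref{lm:intervals}, $(z,w)$ is a homotopy retract of $Y$, so it is $(d-3)$-connected too.

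For the rest of item 3, let $n=\dim K=\dim\Ord K$. The faces of a simplex and the subwords of an injective word form Boolean lattices, so only the intervals that end at the adjoined maximum need to be checked. Thus $K$ is Cohen-Macaulay if and only if $L=\Lk_K(\sigma)$ is $(n-|\sigma|-1)$-connected for every $\sigma\in K\cup\{\emptyset\}$. By \eqref{eq:upper}, $\Ord K$ is Cohen-Macaulay if and only if the same holds for $\Ord_zL$, for all such $\sigma$ and all orderings $z$ of $\sigma$. Proposition~\ref{prop:words} gives
\[\Ord_zL\simeq L\vee\bigvee_{\tau\in L}\Ord_z\tau*\Lk_K(\sigma\cup\tau).\]
So $L$ is a homotopy retract of $\Ord_zL$, and $K$ is Cohen-Macaulay if $\Ord K$ is. Conversely, let $K$ be Cohen-Macaulay. By Corollary~\ref{coro:farmer}, the summand indexed by $\tau$ is homotopy equivalent to a wedge of $|\tau|$-fold suspensions of an $(n-|\sigma|-|\tau|-1)$-connected complex. Hence $\Ord_zL$ is $(n-|\sigma|-1)$-connected.
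\end{proof}

\begin{remark}
In \cite{PW}, the Cohen-Macaulay statement in item 2 is derived from \cite[Corollary 9.7]{Qui}. That result asks for Cohen-Macaulay fibers, while over $\sigma\notin\D$ the lemma invoked there provides only contractibility. Lemma~\ref{lm:intervals} lets us avoid this verification.
\end{remark}

\section{Further applications}
\label{sec:applications}

\subsection{From ordered to unordered decompositions}

The two descriptions of $Y$ can also be compared in the other direction. This yields the converses in items 1 and 2 of Theorem~\ref{thm:main}. For full decompositions, several instances appear in \cite[Section 6]{PW}.

\begin{corollary}
If $\Ord\D$ is Cohen-Macaulay, then so is $\D$. If $\Ord\PD$ is Cohen-Macaulay, then so is $\PD$.
\end{corollary}

\begin{proof}
Let $\Ord\PP$ be Cohen-Macaulay. A tuple below $w$ is a concatenation of segments, one under each entry of $w$. Permuting these segments shows that the height of $w$ depends only on $\rho=F(w)$; call it $\rk\rho$. This function is strictly increasing on $\PP$.

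Let $\sigma<\rho$ and $d=\rk\rho-\rk\sigma$. By \eqref{eq:Y}, the interval $(\sigma,\rho)$ is a homotopy retract of $Y$, so it suffices to show that $Y$ is $(d-3)$-connected. If $\sigma\not\preceq\rho$, this follows from Lemma~\ref{lm:intervals}. If $\sigma\preceq\rho$, then Lemma~\ref{lm:fibers} shows that $d=|\sigma|-|\rho|$ and that $Y$ is the $(d-2)$-skeleton of the $(d-1)$-sphere $A_\sigma$.
\end{proof}

\subsection{Inflations}

Let $P=(P_x)$ be a family of non-empty sets indexed by the vertices of $K$. The \emph{inflation} $(K,P)$ has a simplex $\{(x,a_x):x\in\sigma\}$ for each $\sigma\in K$ and each choice of elements $a_x\in P_x$. In \cite{PW}, complexes of partial bases arise in this way from complexes of frames.

Choose base points $b_x\in P_x$ and replace concatenation by the map $u*\alpha\mapsto u\cup\{(x,b_x):x\in\alpha\}$. The proof of Proposition~\ref{prop:words} then applies unchanged and gives
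\[(K,P)\simeq K\vee\bigvee_{\sigma=\{x_1,\ldots,x_r\}\in K}P_{x_1}*\cdots*P_{x_r}*\Lk_K(\sigma).\]
This is the wedge formula of \cite[Theorem 6.2]{BWW} and \cite[Proposition 5.10]{PW}.

\end{document}
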